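\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
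\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{An algebraic-geometric characterization of flag ind-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We define dilations of a homogeneous projective ind-variety. These are $\C^*$-actions which contract the tangent space at a point, and whose weight filtration is invariant under isotropy. We prove that a closed orbit of an arbitrary connected ind-group in an infinite-dimensional projective space is a direct limit of Kac--Moody flag varieties as soon as it admits a dilation. No root decomposition and no particular exhaustion is assumed. This leads to an intrinsic characterization of products of projective ind-varieties of generalized flags. We also show that there are homogeneous hypersurfaces of every degree in $\PP^\infty$, so homogeneity alone is not sufficient.
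\end{abstract}

\maketitle

\section{Introduction}

In finite dimensions, flag varieties can be recognized without any mention of flags or roots: every closed orbit of a connected linear algebraic group in a projective space is a flag variety of a semisimple group. This is the linear case of the theorem of Borel and Remmert \cite{BR}. Ind-geometry knows two large families of flag varieties. The first consists of the flag ind-varieties of Kac--Moody groups, studied since the 1980s \cite{PK,Ku}. The second consists of the ind-varieties of generalized flags of I.~Dimitrov and I.~Penkov \cite{DP,IP}, which are homogeneous spaces of $SL(\infty)$, $SO(\infty)$ and $Sp(\infty)$. Both families were constructed from groups known in advance. One would like to know which geometric property singles them out, and whether some further family shares this property.

For generalized flags, Penkov and A.~S.~Tikhomirov approached this question through embeddings. They classified linear ind-grassmannians in \cite{PT1}, see also \cite{PTs}, and showed in \cite{PT2} that a direct limit of admissible linear embeddings of flag varieties is an ind-variety of generalized flags. In these results an exhaustion by flag varieties is part of the hypothesis. Such an approach cannot reach the Kac--Moody family, since the affine grassmannian is not even a direct limit of smooth varieties \cite{FGT}.

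Our purpose is to give a characterization which covers both families and assumes no exhaustion. We start from a closed orbit
$$
X=G\cdot x\subset\PP(V)
$$
of an arbitrary connected ind-group $G$. We ask only that $G$ contain a \emph{dilation} at $x$, that is, a subgroup $\C^*$ which has positive weights on the tangent space at $x$ and whose weight filtration is invariant under isotropy. Every finite-dimensional flag variety has a dilation. Our main result, Theorem \ref{main}, states that $X$ is then a direct limit of Kac--Moody flag varieties, under embeddings which take real root subgroups to real root subgroups.

The tangent space at $x$ carries a graded Lie algebra structure, and this structure tells the two families apart. If it is finitely generated, $X$ is a single Kac--Moody flag variety (Corollary \ref{fg}). If it is locally nilpotent, $X$ is a product of finite-dimensional flag varieties and ind-varieties of generalized flags. Every projective ind-variety of generalized flags arises in this way (Corollary \ref{classical}).

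The main difficulty is that $G$ comes with no maximal torus, and all weight spaces of the dilation may be infinite-dimensional. We build a torus out of dilations at different points, in the spirit of the apartments of a Tits building, and obtain $\mathfrak{sl}(2)$-triples from invariant curves of minimal degree. A theorem of M.~Bre\v{s}ar and A.~Fern\'andez L\'opez \cite{BF}, together with A.~Baranov's classification of finitary Lie algebras \cite{B}, then allows us to split all relevant weight spaces into lines. The final passage from roots to Cartan matrices is close to known arguments on reflection subgroups and integrable roots \cite{Dy,MP,N}, where a root system or a root decomposition is given from the start.

In an appendix we construct, for every $d\ge3$, a smooth hypersurface of degree $d$ in $\PP^\infty$ which is homogeneous under a direct limit of linear algebraic groups. The conclusion of the main theorem fails for these hypersurfaces, so the dilation is indispensable.

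\medskip
{\bf Notation.} The base field is $\C$, and inclusions need not be strict. For a space $V$ of at most countable dimension, $\PP(V)$ is the ind-variety of lines in $V$. A subset of $\PP(V)$ is closed if it meets every finite-dimensional projective subspace in a closed set. We write $\widehat X$ for the affine cone over $X\subset\PP(V)$, and $v_y$ for a nonzero vector on a line $y$. By $U(\cdot)$ we denote the enveloping algebra. A \emph{triple} is a nonzero $\mathfrak{sl}(2)$-triple $(e,h,f)$.

\section{Definition of dilation of a homogeneous ind-variety}\label{sec2}

In this section we give the basic definitions and translate them into properties of linear operators.

An \emph{ind-group} is a group object in the category of ind-varieties. It need not be a union of algebraic groups. Any two elements of a connected ind-group lie on an irreducible curve \cite[Section 2.2]{FK}. By a \emph{homogeneous projective ind-variety} we mean a closed orbit $X=G\cdot x\subset\PP(V)$, where $G$ is a connected ind-group and $V$ is an algebraic $G$-module of at most countable dimension. We may and do assume that $X$ spans $V$. Set $v:=v_x$. Let $\fg$ be the image of the Lie algebra of $G$ in $\End V$, and let $\fg_x$ be the stabilizer of the line $x$ in $\fg$. We regard $\fg/\fg_x$ as the tangent space to the orbit.

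\begin{definition}\label{dil}
A homomorphism $\lambda:\C^*\to G$ fixing $x$ is a \emph{dilation} at $x$ if

(a) all weights of $\lambda$ on $\fg/\fg_x$ are positive;

(b) for every $k$, the sum of the weight spaces of $\fg/\fg_x$ of weights $\le k$ is stable under $\fg_x$.
\end{definition}

Let $\fg=\bigoplus\fg_k$ be the grading by $\lambda$, and put $\fn:=\bigoplus_{k>0}\fg_k$. We will see that (a) and (b) amount to the equality $\fg_x=\bigoplus_{k\le0}\fg_k$. Thus $\fn$ is identified with $\fg/\fg_x$, and we call it the \emph{tangent algebra}.

We also recall Kac--Moody flag varieties. By a Kac--Moody algebra we mean the Lie algebra with Chevalley generators and Chevalley--Serre relations attached to a finite generalized Cartan matrix. The matrix need not be symmetrizable. Let $M$ be an integrable highest weight module with highest weight line $x$. The $i$-th triple of generators integrates to a subgroup $K^{(i)}\subset GL(M)$, and these subgroups generate a group $K$. We call the orbit $K\cdot x\subset\PP(M)$ a \emph{Kac--Moody flag variety}. We use two standard facts \cite[Chs.~VI, VII]{Ku}. First, the orbit is the union of the Schubert varieties $K^{(i_1)}\cdots K^{(i_r)}x$, which are closed subvarieties of $\PP(M)$ and define its ind-variety structure. Second, every point of the orbit has the form $uwx$, where $w$ belongs to the Weyl group and $u$ is a product of exponentials of positive real root vectors. For a symmetrizable matrix, $M$ is simple and the orbit is the usual flag ind-variety. In general the orbit is the image of the usual one under a bijective morphism.

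\begin{example}\label{ex}
(i) If $\lambda$ acts on $\fg/\fg_x$ with a single positive weight, then (b) is automatic.

(ii) A flag ind-variety of a symmetrizable Kac--Moody group has a dilation. One takes a cocharacter which vanishes on the simple roots of the Levi factor and is negative on the other simple roots.

(iii) By \cite{DP}, the ind-variety of generalized flags commensurable with $\mathcal F$ is projective if and only if $\mathcal F$ is a \emph{flag}, i.e.\ is ordered as a subset of $\Z$. A flag is the weight filtration of a diagonal cocharacter $\lambda$. If the flag is isotropic, $\lambda$ can be chosen to preserve the form. The weight dual to $-2\lambda$ under the trace form defines a projective embedding, and $\lambda$ is a dilation for the group $SL(\infty)\rtimes\C^*$, $Spin(\infty)\rtimes\C^*$ or $Sp(\infty)\rtimes\C^*$. In the orthogonal case we always take a connected component of the ind-variety.
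\end{example}

We will work in a completion of $\fg$. Let $\fg^\circ\subset\fg$ be the span of the velocities $c'(0)$ of all morphisms $c$ from smooth pointed curves to $G$ with $c(0)=1$. Let $\fl$ be the set of all $\xi\in\End V$ which agree on each finite-dimensional subspace with some element of $\fg^\circ+\C\Id$. Differentiating $c(s)\xi c(s)^{-1}$ on finite-dimensional subspaces, we see that $\fl$ is a Lie algebra. Let $\Gamma$ be the group of all elements of $GL(V)$ which preserve $X$ and normalize $\fl$. It contains the scalars and the image of $G$.

If a finite-dimensional subspace $A\subset V$ is stable under $\xi\in\fl$, then $\fl|_A\subset\Hom(A,V)$ is stable under $\ad\xi$. This has two consequences. If $\xi\in\fl$ is locally nilpotent, then $\exp\xi$ normalizes $\fl$. If a finite-dimensional subalgebra $\ft\subset\fl$ acts diagonally on $V$, then the $\ft$-weight components of any element of $\fl$ lie in $\fl$.

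Denote by $V^{(d)}\subset S^dV$ the span of the powers $w^d$ for $w\in\widehat X$.

\begin{lemma}\label{cyclic}
For all $y\in X$ and $d\ge1$ we have $V^{(d)}=U(\fg)v_y^d=U(\fl)v_y^d$.
\end{lemma}

\begin{proof}
The space $V^{(d)}$ is the $G$-module generated by $v_y^d$. So it suffices to show that a $\fg^\circ$-stable subspace $M\subset S^dV$ is $G$-stable. Let $c$ be a morphism from a smooth irreducible curve to $G$ with $c(0)=1$, and let $w\in M$. The function $u(s)=c(s)w$ satisfies $u'=\xi(s)u$, where $\xi(s)=c'(s)c(s)^{-1}\in\fg^\circ$. Modulo $M$, the function $u$ vanishes at $0$, and its derivative vanishes to at least the same order. Hence $u$ is identically zero modulo $M$.
\end{proof}

From now until the appendix we fix a dilation $\lambda$ at $x$. Let $E_0\in\fl$ be the infinitesimal generator of $\lambda$, shifted by a scalar so that $E_0v=0$. An \emph{Euler operator} is an operator $E=gE_0g^{-1}$ with $g\in\Gamma$, and its \emph{center} is the point $gx$. Every point of $X$ is the center of an Euler operator. We set $F_k:=\bigoplus_{j\le k}\ker(E-j)$, and call an operator \emph{$E$-lowering} if it maps each $F_k$ to $F_{k-1}$.

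\begin{proposition}\label{euler}
We have $\fg_x=\bigoplus_{k\le0}\fg_k$. An Euler operator $E$ with center $y$ has the following properties.

{\rm(E1)} $E$ is diagonalizable with eigenvalues in $\Z_{\ge0}$, its kernel is $y$, and $s^E\in\Gamma$ for $s\in\C^*$.

{\rm(E2)} Any $\xi\in\fl$ which stabilizes $y$ preserves all $F_k$. In particular, if $0\ne\xi\in\fl$ and $[E,\xi]=k\xi$ with $k>0$, then $\xi v_y\ne0$.

{\rm(E3)} If $\xi\in\fl$ is $E$-lowering, then $\exp\xi\in\Gamma$.
\end{proposition}

\begin{proof}
We may assume $E=E_0$. Condition (a) gives $\fg_k\subset\fg_x$ for $k\le0$. Hence $V=U(\fn)v$ by Lemma \ref{cyclic}, and (E1) follows. By (b), the algebra $\fg_x\cap\fn$ acts by zero on $\fg/\fg_x$. It is therefore an ideal of $\fn$ which kills $v$, so it is zero. This proves the first assertion. Property (E2) follows by restricting $\xi$ to finite-dimensional subspaces containing $v$.

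For (E3) we need to show that $\exp\xi$ preserves $X$. Fix $m$ and put $Y:=\widehat X\cap F_m$. Let $\fu$ be the set of lowering endomorphisms $\eta$ of $F_m$ with $\exp(\eta)Y\subset Y$. Two lowering endomorphisms generate a finite-dimensional nilpotent associative algebra $\fa$. The elements of $1+\fa$ which map $Y$ into $Y$ form a closed submonoid, hence a closed subgroup, of this unipotent group. Consequently $\fu$ is a vector space.

We claim that the part of negative degree of any velocity $c'(0)$ restricts to an element of $\fu$. Consider families of linear maps $\varphi(s):F_m\to V$, defined for small $s$, such that $\varphi(0)=\Id$ and $\varphi(s)Y\subset\widehat X$, and such that each $\varphi(s)w$ is holomorphic with values in a finite-dimensional subspace. The restriction of $c$ is such a family. Write $\varphi=\sum s^j\varphi_{j,k}$, where $\varphi_{j,k}$ has degree $-k$. Call $k/j$ a slope if $j\ge1$ and $\varphi_{j,k}\ne0$. Since $k\le m$, only finitely many numbers $\ge1$ can occur as slopes. Suppose that one does, and let $\sigma$ be the largest slope. Then
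$$
\psi(s):=\lim_{r\to0^+}r^E\varphi(r^\sigma s)r^{-E}=\sum_{k=\sigma j}s^j\varphi_{j,k}
$$
maps $Y$ into $Y$, because $X$ is closed. Thus $\log\psi(s)\in\fu$ for all $s$, and $\psi'(0)\in\fu$. The family $\varphi\psi^{-1}$ is of the same kind. Its slopes are less than $\sigma$, and its derivative at $0$ is $\varphi'(0)-\psi'(0)$. After finitely many steps no slope $\ge1$ remains, so the derivative has no part of negative degree. This proves the claim.

Finally, any $w\in Y$ lies in a finite-dimensional graded $\xi$-stable subspace of $F_m$. On this subspace $\xi$ agrees with the part of negative degree of an element of $\fg^\circ$. Hence $\exp(\xi)w\in Y$.
\end{proof}

\section{Frames and real weights}\label{sec3}

In this section we introduce a substitute for maximal tori and construct triples from curves of minimal degree.

\begin{definition}
A \emph{frame} is a finite-dimensional commutative subalgebra $\ft\subset\fl$ which contains $E_0$ and is spanned by Euler operators. For $\alpha\in\ft^*$, let $\fl_\alpha$ be the corresponding weight space of $\fl$. We call $\alpha$ a \emph{real weight} if $\fl_\alpha\ne0$ and $\alpha(E)>0>\alpha(E')$ for some Euler operators $E,E'\in\ft$.
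\end{definition}

If $\alpha$ is real, then $\exp\fl_\alpha\subset\Gamma$ by (E3). By (E2), evaluation at the center of $E$ embeds $\fl_\alpha$ into $V$. Hence $\fl_\alpha$ has at most countable dimension, and every larger frame acts diagonally on it.

\begin{lemma}\label{apartment}
If a frame $\ft$ fixes $y\in X$, then some Euler operator with center $y$ commutes with $\ft$.
\end{lemma}

\begin{proof}
Let $E$ be any Euler operator with center $y$, and let $E^\circ\in\fl$ be its component of $\ft$-weight zero. The spaces $F_k$ are $\ft$-stable by (E2), and $E$ acts on $F_k/F_{k-1}$ as the scalar $k$. Hence so does $E^\circ$, and $E^\circ-E$ is $E$-lowering.

Put $u_0=1$. Suppose that $\Ad(u_{j-1})E^\circ-E$ lowers degrees by at least $j$, and let $\eta_j\in\fl$ be its component of degree $-j$. For $u_j:=\exp(-\eta_j/j)u_{j-1}$, the operator $\Ad(u_j)E^\circ-E$ lowers degrees by at least $j+1$. The sequences $u_j^{\pm1}\in\Gamma$ stabilize on every $F_k$. Thus $u=\lim u_j$ lies in $\Gamma$, fixes $y$, and conjugates $E^\circ$ to $E$.
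\end{proof}

\begin{lemma}\label{leading}
Let $E$ be an Euler operator with center $y$, and let $V^+$ be the sum of its positive eigenspaces. Let $\fa\subset\fl$ be a subalgebra spanned by eigenvectors of $\ad E$ with positive eigenvalues, such that $U(\fa)v_y^d=V^{(d)}$ for all $d$. If $w\in V^+$ and $v_y^{d-1}w\in V^{(d)}$ for all $d$, then $w\in\fa v_y$.
\end{lemma}

\begin{proof}
Choose $d$ with $w\in F_d$. Then $v_y^{d-1}w=uv_y^d$, where $u\in U(\fa)$ has components only in the degrees $1,\dots,d$. Assume $w\neq0$. The order $r$ of $u$ in the Poincar\'e--Birkhoff--Witt filtration is at most $d$. In the decomposition $S^dV=\bigoplus_jv_y^{d-j}S^jV^+$, the component of $uv_y^d$ with $j=r$ is a nonzero multiple of $v_y^{d-r}\bar u$. Here $\bar u$ is the image of the symbol of $u$ under the map $S^r\fa\to S^rV^+$, which is injective by (E2). Therefore $r=1$, and $w=d\cdot uv_y$ with $u\in\fa$.
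\end{proof}

If $E$ lies in a frame, Lemma \ref{cyclic} shows that the hypothesis holds for $\fa=\bigoplus_{\alpha(E)>0}\fl_\alpha$. We deduce a form of the Bruhat decomposition.

\begin{lemma}\label{bruhat}
Let $\ft$ be a frame, let $E\in\ft$ be an Euler operator with center $y$, and let $\mu$ be a sum of Euler operators from $\ft$. Suppose that $z\in X$ is spanned by $v_y+w$, where all eigenvalues of $\mu$ occurring in $w$ are smaller than its eigenvalue on $v_y$. Then
$$
z=\exp(\xi_1)\cdots\exp(\xi_r)\,y,\qquad \xi_i\in\fl_{\gamma_i},
$$
for real weights $\gamma_i$. The $\gamma_i$ lie in the semigroup generated by the weights of $w$ minus the weight of $v_y$.
\end{lemma}

\begin{proof}
Assume $w\ne0$, and let $w'$ be its component with the largest eigenvalue of $\mu$. Note that $w'\in V^+$. The element $d\,v_y^{d-1}w'$ is a $\mu$-component of $(v_y+w)^d$, so it lies in $V^{(d)}$. By Lemma \ref{leading}, $w'=\sum\xi_\gamma v_y$ with $\xi_\gamma\in\fl_\gamma$ and $\gamma(E)>0>\gamma(\mu)$. These weights $\gamma$ are real. The product of the operators $\exp(-\xi_\gamma)$ moves $z$ to a point of the same form, for which the largest eigenvalue occurring in $w$ is smaller. The process stops, since the eigenvalues of $\mu$ lie in $\Z_{\ge0}$.
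\end{proof}

Suppose that $(e,h,f)$ is a triple with $e\in\fl_\alpha$ and $f\in\fl_{-\alpha}$, where $\alpha$ is real. Since $e$ and $f$ are locally nilpotent, $V$ is a locally finite $\mathfrak{sl}(2)$-module. The element $\exp(e)\exp(-f)\exp(e)\in\Gamma$ conjugates $H\in\ft$ to $H-\alpha(H)h$. Hence $E-\alpha(E)h$ is an Euler operator whenever $E\in\ft$ is one, and $\ft+\C h$ is a frame.

The module $\End V$ embeds into a product of locally finite $\mathfrak{sl}(2)$-modules $\Hom(A,V)$. So the following usual rules hold for a nonzero $\xi\in\End V$ with $[h,\xi]=k\xi$, as do their analogues with $e$ and $f$ interchanged:
\begin{equation}\label{sl2}
\begin{gathered}
k\le0\ \Rightarrow\ (\ad e)^{-k}\xi\ne0;\qquad [e,\xi]\ne0\ \Rightarrow\ [f,[e,\xi]]\ne0;\\
[f,\xi]=0\ \Rightarrow\ k\le0\ \text{ and }\ (\ad e)^{1-k}\xi=0.
\end{gathered}
\end{equation}

\begin{proposition}\label{triple}
Let $\alpha$ be a real weight of a frame $\ft$, and let $\fa\subset\fl_\alpha$ be a nonzero subspace stable under the centralizer $\fl_0$ of $\ft$. Then there is a triple $(e,h,f)$ with $e\in\fa$ and $f\in\fl_{-\alpha}$, such that
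$$
\{\xi\in\fa\mid[h,\xi]=2\xi\}=\C e.
$$
\end{proposition}

\begin{proof}
Choose an Euler operator $E\in\ft$ with $\alpha(E)>0$, and let $y$ be its center. For $0\ne\xi\in\fa$, let $d(\xi)\ge1$ be the largest $k$ with $\xi^kv_y\ne0$. This is the degree of the curve $s\mapsto\exp(s\xi)y$. Choose $e$ for which $d:=d(e)$ is minimal.

The endpoint $y'=\C e^dv_y$ of the curve lies in $X$ and is fixed by $\ft$. By Lemma \ref{apartment} there is a frame $\ft'=\ft+\C E'$, where $E'$ is an Euler operator with center $y'$. Decompose $e$ into eigenvectors of $\ad E'$, and let $e_+,e_-\in\fa$ be the components with the largest and the smallest eigenvalue. By minimality, $e_+^dv_y$ and $e_-^dv_y$ are nonzero. They are components of the eigenvector $e^dv_y$ of $E'$, so $e_+=e_-=e$. Thus $e$ has a weight $\alpha'$ with respect to $\ft'$, and $\alpha'(E')<0$. Evaluation at $v_y$ and $v_{y'}$ shows that $\fl_{j\alpha'}=0$ for $|j|>d$.

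Apply Lemma \ref{bruhat} to the center $y'$, the point $\exp(-e)y$ and $\mu=E$. We obtain $\exp(-e)y=uy'$, where $u$ is a product of exponentials of vectors of weights $-j\alpha'$ with $j\ge1$. Write
$$
\Ad(u)E=E+\sum_{j\ge1}\zeta_j,\qquad\zeta_j\in\fl_{-j\alpha'}.
$$
Since $E$ stabilizes $y'$, the operator $\exp(\ad e)\Ad(u)E$ stabilizes $y$. By (E2) its component of weight $\alpha'$ vanishes:
$$
-\alpha(E)\,e+\sum_{j\ge1}\frac{(\ad e)^{j+1}\zeta_j}{(j+1)!}=0.
$$
Hence there is $f_0\in\fl_{-\alpha'}$ such that $h:=[e,f_0]$ satisfies $[h,e]=2e$.

We finish the construction by Morozov's argument in the algebra $\bigoplus_j\fl_{j\alpha'}$, on which $\ad e$ is nilpotent. The operator $\ad h-n$ maps $\ker(\ad e)\cap\operatorname{im}(\ad e)^n$ into $\ker(\ad e)\cap\operatorname{im}(\ad e)^{n+1}$. Thus $\ad h+2$ is invertible on $\ker(\ad e)$. This kernel contains $[h,f_0]+2f_0$, so it contains a vector $f_1$ of weight $-\alpha'$ with $(\ad h+2)(f_0-f_1)=0$. Then $(e,h,f_0-f_1)$ is a triple.

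Finally, $v_y$ is a lowest weight vector for this triple, so $hv_y=-dv_y$. If $\xi\in\fa$ and $[h,\xi]=2\xi$, then $\xi^dv_y$ lies in the one-dimensional kernel of the Euler operator $E-\alpha(E)h$. Thus $\xi\mapsto\xi^dv_y$ is a form of degree $d$ on the space of such $\xi$. By minimality it has no nontrivial zero. Hence this space is one-dimensional.
\end{proof}

\begin{definition}
A real weight $\alpha$ of a frame $\ft$ is a \emph{root} if $\fl_\alpha=\C e_\alpha$ for a triple $(e_\alpha,h_\alpha,e_{-\alpha})$ with $h_\alpha\in\ft$ and $e_{-\alpha}\in\fl_{-\alpha}$. The nonzero elements of $\fl_\alpha$ are then \emph{root vectors} of $\ft$. We denote by $K(\ft)\subset\Gamma$ the group generated by the exponentials of all root vectors.
\end{definition}

The reflection $s_\alpha:\beta\mapsto\beta-\beta(h_\alpha)\alpha$ is induced by an element of $K(\ft)$, so it permutes the roots. By \eqref{sl2} we have $\fl_{2\alpha}=0$. Since all $\beta(h_\alpha)$ are integers, the only roots proportional to $\alpha$ are $\pm\alpha$. A root vector of $\ft$ is a root vector of every larger frame.

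\section{Real weight spaces are spanned by root vectors}\label{sec4}

In this section we show that any finite-dimensional part of a real weight space can be split into root vectors by enlarging the frame.

Fix a frame $\ft_0$, a real weight $\alpha$, and Euler operators $E,E'\in\ft_0$ with $\alpha(E)>0>\alpha(E')$. Consider the graded Lie algebra
$$
\fm=\bigoplus_{k\in\Z}\fm_k,\qquad\fm_k:=\fl_{k\alpha}.
$$
Its ideals are graded, since $E\in\fm_0$. Let $y$ be the center of $E$, and let $b$ be the eigenvalue of $E'$ on $v_y$. A product of homogeneous elements of $\fm$ of total degree greater than $b$ kills $v_y$. Hence $\fm_k=0$ for $k>b$, and by symmetry the grading is finite. Moreover,

\medskip
\noindent$(*)$ \emph{there are at most $b$ mutually commuting triples $(e_i,h_i,f_i)$ with $e_i\in\fm_{k_i}$, $f_i\in\fm_{-k_i}$ and $k_i>0$.}
\medskip

\noindent Indeed, $v_y$ is a lowest weight vector of nonzero weight for each of them, so the product of the $e_i$ does not kill $v_y$.

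We need the following two results. An infinite-dimensional simple Lie algebra in characteristic zero is finitary if it has a derivation whose square is nonzero and of finite rank \cite{BF}. A complex simple finitary Lie algebra of countable dimension is isomorphic to $\mathfrak{sl}(\infty)$, $\mathfrak{so}(\infty)$ or $\mathfrak{sp}(\infty)$ \cite{B}.

\begin{lemma}\label{simple}
Let $\fb$ be an ideal of $\fm$ not contained in $\fm_0$. Then $\fb$ contains an ideal $\fs$ of $\fm$, not contained in $\fm_0$, which is a finite-dimensional simple Lie algebra or is isomorphic to $\mathfrak{sl}(\infty)$, $\mathfrak{so}(\infty)$ or $\mathfrak{sp}(\infty)$.
\end{lemma}

\begin{proof}
Choose $m$ with $\fb_m\ne0$ and $|m|$ maximal. Let $(e,h,f)$ be the triple given by Proposition \ref{triple} for $\fa=\fb_m$. Decompose $\fm$ into graded simple modules over this triple. A nontrivial summand lies in $\fb$, and its degrees form a progression with difference $m$ between $-|m|$ and $|m|$. So its dimension is at most $3$. If the dimension is $3$, the highest vector lies in $\fb_m$ and is proportional to $e$. Denote by $\fm(j)$ the eigenspaces of $\ad h$, and by $\fc$ the centralizer of the triple. We have shown that $\fm(2)=\C e$ and
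$$
\fm=\fm'\oplus\fc,\qquad\fm':=\langle e,h,f\rangle\oplus\fm(1)\oplus\fm(-1).
$$

The subalgebra $\fs\subset\fb$ generated by $\fm'$ is normalized by $\fc$, so it is an ideal of $\fm$. It is perfect. It has at most countable dimension, because $\ad e:\fm(-1)\to\fm(1)$ is an isomorphism of nonzero degree. An ideal of $\fs$ is proper exactly when it meets $\fm(2)$ in zero. Hence $\fs$ has a largest proper ideal $\fr$. For $c\in\fc$, the space $\fr+[c,\fr]$ is again a proper ideal of $\fs$. Thus $\fr$ is an ideal of $\fm$.

We claim that $\fr\cap\fm(\pm1)=0$. Otherwise $\fr\cap\fm_k\cap\fm(\varepsilon)\ne0$ for some $k\ne0$ and $\varepsilon=\pm1$. Apply Proposition \ref{triple} to this space and the frame $\ft_0+\C h$. We get a triple $(e',h',f')$ in $\fr$. Reversing it if necessary, we may assume that $e'\in\fm(-1)$ and $f'\in\fm(1)$. Then $[h',e]\in\fr\cap\fm(2)=0$, and $[e',e]\ne0$. By \eqref{sl2}, $[f',[e',e]]$ is a nonzero element of $\fr\cap\fm(2)$. This contradiction proves the claim.

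It follows that $\fr\subset\fm(0)$, and that $\fr$ commutes with $\fm(j)$ for $j\ne0$. So $\fr$ is central in $\fs$. On the simple algebra $\fs/\fr$ the operator $(\ad e)^2$ has rank one. By the results quoted above, $\fs/\fr$ is one of the algebras in the statement. Each of them is a union of finite-dimensional simple algebras, so its central extensions split. As $\fs$ is perfect, $\fr=0$.
\end{proof}

\begin{lemma}\label{standard}
Let $\fs$ be as in Lemma \ref{simple}, and let $\ft\supset\ft_0$ be a frame.

{\rm(i)} Every finite subset of $\fs$ lies in a finite-dimensional simple subalgebra $\fs'$ which has a Cartan subalgebra $\fh$ commuting with $\ft$, such that each root space of $\fs'$ is an entire weight space of $\ft+\fh$ in $\fs$.

{\rm(ii)} For $k\ne0$, every element of $\fm_k$ acts on $\fs$ by an inner derivation.
\end{lemma}

\begin{proof}
The simple algebra $\fs$ is generated by its components of nonzero degree, so $\ft$ acts on it diagonally. For finite-dimensional $\fs$ both statements are now clear. Otherwise, let $N$ be the natural module and $N_*$ its restricted dual, so that $\fs\subset N\otimes N_*$.

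By Whitehead's lemma, a derivation $D$ of $\fs$ agrees on each standard classical subalgebra with an inner derivation of $\fs$. The element defining the latter is determined up to a scalar on the natural module of the subalgebra. Passing to the limit, we see that $D$ is the commutator with an operator $D_N$ on $N$ whose transpose preserves $N_*$. This operator is unique up to a scalar. In the orthogonal and symplectic cases we choose it skew-adjoint.

(i) The operators attached to $\ft$ preserve the images in $N$ and $N_*$ of the $\ft$-eigenvectors of $\fs$. Hence they are locally finite. Their commutators and their nilpotent parts commute with $\fs$, and therefore vanish. So these operators are simultaneously diagonalizable on $N$ and $N_*$, and opposite weight spaces are paired nondegenerately. By the Gram--Schmidt process, $N$ and $N_*$ have dual bases of weight vectors. In the presence of a form we obtain a basis of hyperbolic pairs of weight vectors. One extra vector is needed only when the zero weight space $N_0$ has finite odd dimension.

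Let $\fs'$ be the classical algebra of a large finite part of this basis. In the orthogonal case we include all of $N_0$ if it is finite-dimensional. Let $\fh$ be the diagonal Cartan subalgebra of $\fs'$. Every root of $\fs'$ has multiplicity one as a weight of $\fh$ in $\fs$, except for the short roots of an odd orthogonal algebra. In that case $\ft$ separates the root vector from the other vectors of the same $\fh$-weight, because the omitted basis vectors have nonzero $\ft$-weights.

(ii) Since the grading of $\fs$ is finite, $E_N$ has finitely many eigenspaces. At most one of them is infinite-dimensional, as otherwise the above basis would provide infinitely many commuting triples, contrary to $(*)$. If $D$ has degree $k\ne0$, we can normalize $D_N$ so that $[E_N,D_N]=k\alpha(E)D_N$. Then $D_N$ shifts the eigenspaces, so it is nilpotent of finite rank. It thus belongs to $N\otimes N_*$. Being traceless, or skew-adjoint, it belongs to $\fs$.
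\end{proof}

\begin{theorem}\label{split}
Let $\ft_0\subset\ft$ be frames, and let $A$ be a finite-dimensional subspace of a real weight space of $\ft_0$. Then there is a frame $\ft'\supset\ft$ such that $A$ lies in the span of the root vectors of $\ft'$, and $\exp A\subset K(\ft')$.
\end{theorem}

\begin{proof}
In the above notation, $A\subset\fm_1$. Apply Lemma \ref{simple} to $\fm$, then to the centralizer of the ideal obtained, and so on. By $(*)$ this process stops. We obtain commuting simple ideals $\fs^1,\dots,\fs^r$ whose common centralizer lies in $\fm_0$. Lemma \ref{standard}(ii) gives $\fm_1\subset\bigoplus\fs^i$.

Choose subalgebras $\fs'^i\subset\fs^i$ with Cartan subalgebras $\fh^i$ as in Lemma \ref{standard}(i), so that $A\subset\bigoplus\fs'^i$ and no $\fs'^i$ lies in $\fm_0$. Then $\fs'^i$ is generated by its root vectors of nonzero degree, and the corresponding coroots span $\fh^i$. These vectors have real $\ft$-weights. Hence $\ft':=\ft+\sum\fh^i$ is a frame.

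Let $e$ be one of these vectors, of degree $k$ and with coroot $h\in\fh^i$. Its $\ft'$-weight space in $\fl$ lies in $\fm_k$. Since $h$ acts on this space by $2$, it lies in the ideal $\fs^i$, and so equals $\C e$. Thus $e$ is a root vector of $\ft'$. Finally, $\bigoplus\fs'^i$ integrates to a semisimple group generated by the exponentials of the multiples of these vectors. This group contains $\exp A$.
\end{proof}

\begin{corollary}\label{chain}
There is a chain of frames $\ft_1\subset\ft_2\subset\cdots$ with the following properties, where $K:=\bigcup K(\ft_n)$.

{\rm(i)} Every real weight space $\fl_\alpha$ of every $\ft_n$ is spanned by root vectors of frames of the chain, and $\exp\fl_\alpha\subset K$.

{\rm(ii)} The orbit $Kx$ spans $V$.
\end{corollary}

\begin{proof}
We first show that, given a frame $\ft$ and $z\in X$, there is a frame $\ft'\supset\ft$ with $z\in K(\ft')x$. Choose a sum $\mu$ of Euler operators from $\ft$ which separates the weights of $v_z$. The point $y=\lim_{s\to\infty}s^\mu z$ lies in $X$ and is fixed by $\ft$. By Lemmas \ref{apartment} and \ref{bruhat} and Theorem \ref{split}, we can enlarge $\ft$ so that it contains an Euler operator $E$ with center $y$, and $z\in K(\ft)y$.

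Suppose $y\ne x$. The eigenvalue of $E_0$ on $v_y$ is positive, while $v_y$ generates $V$ under $\bigoplus_{\alpha(E)>0}\fl_\alpha$. Hence there is a weight $\alpha$ with $\alpha(E)>0>\alpha(E_0)$. After a further enlargement we may assume that $\alpha$ is a root. Then $s_\alpha y$ is the center of an Euler operator in the frame, and $E_0$ has a smaller eigenvalue on it than on $y$. By induction on this eigenvalue we arrive at $x$.

Now $V$ is spanned by countably many points of $X$. A frame has countably many real weights, and each real weight space is a countable union of finite-dimensional subspaces. So (i) and (ii) consist of countably many requirements. Each can be met by enlarging the current frame, and remains met afterwards. A diagonal enumeration produces the chain.
\end{proof}

\section{Homogeneous projective ind-varieties with a dilation are direct limits of Kac--Moody flag varieties}\label{sec5}

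We fix a chain as in Corollary \ref{chain} and put $\ft:=\bigcup\ft_n$. Let $R\subset\ft^*$ be the countable set of weights of the root vectors of the $\ft_n$. We call its elements roots, and call $\alpha(E_0)$ the \emph{degree} of $\alpha$. Let $\fk$ be the Lie algebra generated by the $e_\alpha$ for $\alpha\in R$. Then $V=U(\fk)v$, so $\ft$ acts diagonally on $V$. For $\Pi\subset R$, let $\fk(\Pi)$ be the Lie algebra generated by the $e_{\pm\alpha}$ with $\alpha\in\Pi$, and let $W(\Pi)$ be the group generated by the corresponding reflections.

\begin{lemma}\label{sign}
For $\alpha,\beta\in R$, the integers $a=\beta(h_\alpha)$ and $b=\alpha(h_\beta)$ are both positive, both negative or both zero.
\end{lemma}

\begin{proof}
Assume $ab\le0$. Then $\alpha$ and $\beta$ span a plane, on which $g=s_\alpha s_\beta$ has determinant $1$ and trace $ab-2\le-2$. Let $\nu$ be a weight of $V$, and let $E\in\ft$ be an Euler operator. The sequence $(g^n\nu)(E)$ has the form $c+c_1\theta^n+c_2\theta^{-n}$ with $\theta<-1$, or $c+(-1)^n(c_1+c_2n)$. It is nonnegative for all $n\in\Z$, so it has period $2$. Thus $g^2$ fixes the weights of $V$, and hence fixes $\alpha$ and $\beta$. Therefore $g=-1$ on the plane, which means that $a=b=0$.
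\end{proof}

\begin{proposition}\label{base}
For every finite set $S\subset R$ there are a finite set $\Pi\subset R$ and a sum $\rho$ of Euler operators from $\ft$, such that

{\rm(i)} $\alpha(\rho)>0$ and $\alpha(E_0)\ge0$ for all $\alpha\in\Pi$;

{\rm(ii)} $\beta(h_\alpha)\le0$ and $[e_{-\alpha},e_\beta]=0$ for distinct $\alpha,\beta\in\Pi$;

{\rm(iii)} $\fk(S)\subset\fk(\Pi)$, and every root $\beta$ with $e_\beta\in\fk(\Pi)$ belongs to $W(\Pi)\Pi$.
\end{proposition}

\begin{proof}
Let $R_S$ be the set of roots in the span of $S$. Choose Euler operators $E_0,E_1,\dots,E_r\in\ft$ which separate the elements of this span. Let $v_i$ span the center of $E_i$, and let $c_{ki}$ be the eigenvalue of $E_k$ on $v_i$. If $\beta(E_i)>0>\beta(E_j)$, then $e_\beta v_i\ne0$ and $e_{-\beta}v_j\ne0$. Hence $-c_{ki}\le\beta(E_k)\le c_{kj}$ for all $k$. So only finitely many $\beta\in R_S$ take values of both signs on the $E_i$.

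Put $\rho=\sum n_iE_i$ for integers $n_0\gg n_1\gg\dots\gg n_r>0$, and call $|\beta|:=\beta(\rho)$ the height of $\beta$. Then every root in $R_S$ has nonzero height, and only finitely many have a given height. Roots of positive degree have positive height. Among the finite sets $\Pi\subset R_S$ of roots of positive height with $\fk(\Pi)\supset\fk(S)$, choose one whose sum of heights is minimal. It satisfies (i). Let $\alpha,\beta\in\Pi$ be distinct, and put $a=\beta(h_\alpha)$, $b=\alpha(h_\beta)$.

Suppose that $a,b>0$. By \eqref{sl2}, replacing $\beta$ by $\pm s_\alpha\beta$, or $\alpha$ by $\pm s_\beta\alpha$, does not change $\fk(\Pi)$. So minimality gives
\begin{equation}\label{ineq}
a|\alpha|\ge2|\beta|,\qquad b|\beta|\ge2|\alpha|.
\end{equation}
In a nontrivial orbit of $\langle s_\alpha,s_\beta\rangle$ on the weights of $V$, choose $\nu$ with minimal $\nu(\rho)$. Then $p=-\nu(h_\alpha)$ and $q=-\nu(h_\beta)$ are nonnegative and not both zero. Comparing $\nu$ with $s_\beta s_\alpha\nu$ and $s_\alpha s_\beta\nu$, we find
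$$
p|\alpha|+q|\beta|\ge bp|\beta|\ge2p|\alpha|,\qquad p|\alpha|+q|\beta|\ge aq|\alpha|\ge2q|\beta|.
$$
Hence $p|\alpha|=q|\beta|>0$, and equality holds in \eqref{ineq}. In particular $ab=4$. The element $\delta=2\alpha-b\beta$ has height zero and is fixed by both reflections, and $s_\alpha s_\beta\alpha=\alpha+\delta$. So all $\alpha+n\delta$ are roots of the same height. This forces $\delta=0$, and then $\alpha=\beta$, a contradiction. By Lemma \ref{sign} we conclude that $a,b\le0$.

Suppose next that $[e_{-\alpha},e_\beta]\ne0$. We work in a frame $\ft_n$ of which $\alpha$ and $\beta$ are roots, and put $\gamma=\beta-\alpha$. Since $\gamma(h_\alpha)<0$, the map $\ad e_\alpha:\fl_\gamma\to\fl_\beta$ is injective, so $\dim\fl_\gamma=1$. Choose an Euler operator $E\in\ft_n$ with $\beta(E)<0$. If $\alpha(E)<0$, replace $E$ by $s_\alpha E$; this does not increase $\beta(E)$. We obtain $\gamma(E)<0$. By symmetry, $\gamma$ is positive on another Euler operator. Thus $\gamma$ is real, and it is a root by Corollary \ref{chain}(i). Since $\gamma(h_\alpha)<0<\gamma(h_\beta)$, the rules \eqref{sl2} show that the pairs $\{\alpha,\gamma\}$ and $\{\beta,\gamma\}$ each generate $\fk(\{\alpha,\beta\})$. We can now replace $\beta$ by $\gamma$, or $\alpha$ by $-\gamma$, according to the sign of $|\gamma|$. This contradicts minimality, and (ii) is proved.

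It follows from (ii), Lemma \ref{sign} and \eqref{sl2} that the generators of $\fk(\Pi)$ satisfy the Chevalley--Serre relations of a generalized Cartan matrix. To prove (iii), let $e_\beta\in\fk(\Pi)$. By symmetry we may assume that $|\beta|>0$. We may also assume that no $W(\Pi)$-conjugate of $\beta$ has smaller positive height. Then $e_\beta$ lies in the subalgebra $\fk^+$ generated by the $e_\alpha$ with $\alpha\in\Pi$, and $\beta$ is a nonnegative combination of $\Pi$. As $\beta(h_\beta)>0$, some $\alpha\in\Pi$ has $\alpha(h_\beta)>0$. Then $\beta(h_\alpha)>0$, so $s_\alpha\beta$ has negative height. However, $\fk^+$ is the sum of $\C e_\alpha$ and the $s_\alpha$-stable subalgebra generated by the $(\ad e_\alpha)^je_{\alpha'}$ with $\alpha'\in\Pi\setminus\{\alpha\}$. Therefore $\beta=\alpha$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Let $X\subset\PP(V)$ be a homogeneous projective ind-variety with a dilation $\lambda$ at $x=\C v$. Then there is a chain of Lie algebras $\fk_1\subset\fk_2\subset\dots\subset\End V$ with the following properties.

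{\rm(i)} Each $\fk_n$ is the image of a Kac--Moody algebra acting integrably on $V$. Its real root vectors are real root vectors of $\fk_{n+1}$ and eigenvectors of $\lambda$.

{\rm(ii)} The vector $v$ is a highest weight vector for each $\fk_n$, and $V$ is the union of the modules $V_n=U(\fk_n)v$.

{\rm(iii)} If $X_n\subset\PP(V_n)$ is the Kac--Moody flag variety of $V_n$, then $X=\varinjlim X_n$ as an ind-variety.

{\rm(iv)} The tangent algebra $\fn$ is the part of positive degree of $\bigcup\fk_n$.
\end{theorem}

\begin{proof}
Proposition \ref{base} provides sets $\Pi_n$ such that the sets $W(\Pi_n)\Pi_n$ increase and exhaust $R$. Put $\fk_n:=\fk(\Pi_n)$, with the $e_{-\alpha}$, $\alpha\in\Pi_n$, as positive Chevalley generators. These generators are locally nilpotent and have degree $\le0$, so they kill $v$. This proves (i) and (ii). A connected component of $\Pi_n$ consisting of roots of degree zero acts trivially on $V_n$, whereas a given root vector acts nontrivially on $V_n$ for large $n$. We can therefore discard such components and assume that
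\begin{equation}\label{components}
\text{every connected component of $\Pi_n$ contains a root of positive degree.}
\end{equation}
The group $K$ is the union of the groups attached to the $\fk_n$, so $Kx=\bigcup X_n\subset X$.

Let $y\in X$ be fixed by $\ft$. Choose $n$ with $v_y\in V_n$, and $m$ such that $\Pi_n$ consists of roots of $\ft_m$. By Lemma \ref{apartment}, some Euler operator $E$ with center $y$ commutes with $\ft_m$. The group $s^E$ fixes $x$ and normalizes the lines $\C e_{\pm\alpha}$ for $\alpha\in\Pi_n$. Hence it preserves every Schubert variety of $X_n$. Since $X_n$ spans $V_n$, some point $z\in X_n$ has a nonzero component in $\ker E$. Then $y=\lim_{s\to0}s^Ez$ lies in $X_n$.

Write $y=uwx$ as in Section \ref{sec2}, and let $\rho$ be the element attached to $\Pi_n$ in Proposition \ref{base}. As $s\to\infty$, conjugation by $s^\rho$ contracts $u$ to the identity. Since $s^\rho$ fixes $y$, we get $y=wx$. In particular, $y$ is the center of an Euler operator in $\ft$.

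Now let $z\in X$ be arbitrary. Choose a sum $\mu$ of Euler operators from $\ft$ which separates the finitely many $\ft$-weights of $v_z$. Then $y=\lim_{s\to\infty}s^\mu z$ is a point of $X$ fixed by $\ft$. By the above, $y\in Kx$, and Lemma \ref{bruhat} applies in a frame $\ft_m$ with $m$ large. Corollary \ref{chain}(i) gives $z\in Ky=Kx$.

Thus $X$ is the union of the countably many Schubert varieties of the $X_n$. An irreducible complex variety is not a countable union of proper closed subsets. Hence every irreducible closed subvariety of $X$ lies in one of these Schubert varieties, and (iii) follows.

It remains to prove (iv). Let $\eta\in\fk$ have degree $k>0$. On each finite-dimensional graded subspace containing $v$, it agrees with an element of $\fg_k$. This element is determined by $\eta v$, so $\eta\in\fg_k$. Thus the positive part $\fa$ of $\fk$ lies in $\fn$. Since $X=Kx$, we have $V^{(d)}=U(\fa)v^d$ for all $d$. For $\xi\in\fn$, the element $\xi v^d=d\,v^{d-1}\xi v$ lies in $V^{(d)}$. Lemma \ref{leading} gives $\xi v\in\fa v$, and hence $\xi\in\fa$.
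\end{proof}

\begin{corollary}\label{fg}
If the tangent algebra $\fn$ is finitely generated, then $X$ is a Kac--Moody flag variety.
\end{corollary}

\begin{proof}
We have $\fn\subset\fk_n$ for some $n$. By Proposition \ref{base}(iii), all roots of nonzero degree lie in $W(\Pi_n)\Pi_n$. By \eqref{components} they span the same space as $R$. So for a root $\gamma$ of degree zero there is a root $\beta$ of nonzero degree with $\beta(h_\gamma)\ne0$. By Lemma \ref{sign}, $s_\beta\gamma$ has nonzero degree. Thus $R=W(\Pi_n)\Pi_n$ and $X=X_n$.
\end{proof}

We return to generalized flags. A product of countably many pointed ind-varieties is understood in the restricted sense: all but finitely many coordinates equal the base points.

\begin{corollary}\label{classical}
The following conditions on an ind-variety $X$ are equivalent.

{\rm(i)} $X$ is isomorphic to a product of at most countably many factors, each of which is a finite-dimensional flag variety of a simple group or a projective ind-variety of (possibly isotropic) generalized flags.

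{\rm(ii)} $X$ is isomorphic to a homogeneous projective ind-variety with a dilation, for a direct limit of linear algebraic groups.

{\rm(iii)} $X$ is isomorphic to a homogeneous projective ind-variety with a dilation whose tangent algebra is locally nilpotent.
\end{corollary}

\begin{proof}
Example \ref{ex} and the Segre embedding show that (i) implies (ii). In the situation of (ii), $\fn$ is a union of finite-dimensional positively graded algebras, so (iii) holds.

Assume (iii). We show that every connected component $\Pi$ of $\Pi_n$ is of finite type. Let $\Phi$ be the set of real roots of its Cartan matrix, taken in the free abelian group on $\Pi$. We call the nonnegative combinations of $\Pi$ positive. We first observe that

\medskip
\noindent$(**)$ \emph{if $\beta,\gamma\in\Phi$ have positive degree and $\beta(h_\gamma)<0$, then $\beta(h_\gamma)\gamma(h_\beta)\le3$.}
\medskip

\noindent Otherwise the two roots have a Cartan matrix of infinite type. By \eqref{sl2}, the root vectors of $\gamma$, $s_\beta\gamma$, $s_\gamma s_\beta\gamma,\dots$ are then obtained from one another by positive powers of $\ad e_\beta$ and $\ad e_\gamma$. So $e_\beta$ and $e_\gamma$ generate a subalgebra of $\fn$ which is not nilpotent.

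Choose $\alpha\in\Pi$ of positive degree. Let $\gamma\in\Phi$ be positive with $\gamma(h_\alpha)<0$. Then $s_\gamma\alpha=\alpha+j\gamma$ with $j\ge1$, and this root has positive degree. By $(**)$ we have $2+j\gamma(h_\alpha)\ge-3$. Since $s_\alpha$ permutes the positive roots other than $\alpha$, it follows that $-5\le\gamma(h_\alpha)\le5$ for all $\gamma\in\Phi$. The conjugates of $h_\alpha$ span all coroots, so every simple coroot is bounded on $\Phi$.

If $\Phi$ were infinite, there would be distinct $\gamma,\gamma'\in\Phi$ such that $\delta=\gamma'-\gamma$ vanishes on all coroots. Applying powers of $s_{\gamma'}s_\gamma$, we see that $\pm\gamma+2j\delta\in\Phi$ for all $j\in\Z$. Hence the coefficients of $\delta$ have a common sign, and we may assume that they are nonnegative. By connectedness they are all positive. For large $j$, the roots $\gamma+2j\delta$ and $-\gamma+2j\delta$ have positive degree, and both of their Cartan integers equal $-2$. This contradicts $(**)$.

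Consequently all $\fk_n$ are finite-dimensional and semisimple. So $\fk$ is a direct sum of locally finite split simple Lie algebras, one for each connected component of $R$. By \cite{NS}, an infinite-dimensional summand is $\mathfrak{sl}(\infty)$, $\mathfrak{so}(\infty)$ or $\mathfrak{sp}(\infty)$ with a standard root decomposition. The grading of such a summand comes from a diagonal operator on its natural module whose eigenvalues differ by integers. The filtration by eigenvalues is a flag, isotropic in the presence of a form. The stabilizer of $x$ in $\fk_n$ is the parabolic subalgebra of degrees $\le0$. The description of ind-varieties of generalized flags as homogeneous spaces \cite{DP} now identifies $\varinjlim X_n$ with a product as in (i).
\end{proof}

Condition (iii) holds, for instance, whenever the dilation has finitely many weights on the tangent space. Ind-varieties of generalized flags which are not projective lie outside the scope of Corollary \ref{classical}. We do not know whether Theorem \ref{main} remains true if only condition (a) of Definition \ref{dil} is imposed. The appendix shows that one cannot omit both conditions.

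\section{Appendix}

Here we construct homogeneous projective ind-varieties which are not direct limits of flag varieties. N.~Harman and A.~Snowden \cite{HS} used Fra\"iss\'e theory to construct forms in countably many variables with very large abstract automorphism groups. The following explicit construction provides in addition a transitive ind-group.

Fix $d\ge3$. Let $f_1$ be the Fermat form of degree $d$ on $A_1=\C^3$, and let $G_1$ be the trivial group. Define inductively
$$
A_{n+1}:=A_n\oplus S^{d-1}A_n^*,\qquad f_{n+1}(w,q):=q(w),\qquad G_{n+1}:=GL(A_n)\ltimes N_n.
$$
Here $N_n$ is the vector group of linear maps $\varphi:A_n\to S^{d-1}A_n^*$ with $\varphi(w)(w)=0$ for all $w$. It acts by $(w,q)\mapsto(w,q+\varphi(w))$. Thus $G_{n+1}$ is a connected subgroup of $GL(A_{n+1})$ preserving $f_{n+1}$. The embedding
$$
A_n\hookrightarrow A_{n+1},\qquad w\mapsto\big(w,\tfrac1d\,\partial_wf_n\big),
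$$
pulls $f_{n+1}$ back to $f_n$. It is equivariant for the inclusions $G_n\subset GL(A_n)\subset G_{n+1}$. In the limit we obtain a form $f$ on $V=\varinjlim A_n$, invariant under $G=\varinjlim G_n$.

\begin{proposition}
The hypersurface $X=\{f=0\}\subset\PP(V)$ is smooth, and $G$ acts transitively on it. The ind-variety $X$ is not isomorphic to a direct limit of embeddings of finite-dimensional flag varieties, and it does not have the form described in Theorem \ref{main}.
\end{proposition}

\begin{proof}
A nonzero vector of $\widehat X\cap A_n$ has the form $(w,q)$ in $A_{n+1}$, with $w\ne0$ and $q(w)=0$. The differential of $f_{n+1}$ does not vanish there. Write $q=\sum l_iq_i$ with linear forms $l_i$ vanishing at $w$, and choose a linear form $l$ with $l(w)=1$. The map
$$
\varphi(u)=\sum_i\big(l(u)\,l_i-l_i(u)\,l\big)q_i
$$
belongs to $N_n$ and satisfies $\varphi(w)=q$. So $(w,q)$ is conjugate to $(w,0)$. Since $GL(A_n)$ is transitive on nonzero vectors, $G$ is transitive on $X$.

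Suppose that $X$ is exhausted by flag varieties $Y_n$, and put $B_n:=H^0(Y_n,\mathcal O(1))^*$. Comparison with the exhaustion by the hypersurfaces $X\cap\PP(A_n)$ gives $\varinjlim B_n=V$. These hypersurfaces are irreducible of degree $d\ge3$, so they lie on no quadric. Hence the square of any $w\in V$ is a linear combination of squares of vectors from $\widehat X$. For large $n$, such a relation holds in $S^2B_n$ with vectors from $\widehat Y_n$. By Kostant's theorem, $Y_n$ is an intersection of quadrics in $\PP(B_n)$. Thus $w\in\widehat X$ for all $w\in V$, which is absurd.

Finally, suppose that $X=\varinjlim X_n$ as in Theorem \ref{main}. The root subgroups preserve $X$, hence they preserve $f$. For large $n$, the form $f$ is therefore a nonzero invariant on the highest weight module $V_n$. Let $\omega$ be the highest weight. Invariance under the simple coroots $h_i$ yields a nonnegative combination $\beta$ of simple roots with $\beta(h_i)=d\,\omega(h_i)\ge0$ for all $i$. By \cite[Thm.~4.3]{K}, every connected component of the Dynkin diagram on which $\omega$ is nonzero has finite type. So the $X_n$ are finite-dimensional flag varieties, which we have just excluded.
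\end{proof}

\end{document}
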